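\documentclass[prd,12pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{{\mathrm d}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Diffractive $\phi$ electroproduction with an evolved holographic meson wavefunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add leading-logarithmic evolution to the holographic meson wavefunction and bound its effect on diffractive $\phi$ electroproduction for every bounded, non-decreasing dipole cross-section. In the chiral limit, evolution cannot raise either the longitudinal or the transverse amplitude. For a strange quark mass of $0.14$ GeV, we derive an explicit ceiling on the gain in $\sigma_L$, which is at most $10\%$ of the measured value in each H1 bin. Evolution therefore cannot remove a larger deficit in $\sigma_L$ at high $Q^2$. At leading power, and for a colour-transparent dipole cross-section, using the measured decay constant together with evolution always raises the prediction, by between $7\%$ and $41\%$.
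\end{abstract}

\maketitle

\section{Introduction}

Light-front holography \cite{Review} gives the valence wavefunction of a light meson in closed form, in terms of a confinement scale $\kappa$ and an effective quark mass $m$. Within the dipole model, this wavefunction describes diffractive $\rho$ production \cite{FS}. Ahmady, Sandapen and Sharma \cite{Proc,Long} showed that it also describes $\phi$ production, with $\kappa=0.54$ GeV and $m=0.14$ GeV. The exception is at the highest $Q^2$, where their prediction falls below the ZEUS data \cite{ZEUS}. They attributed this to the missing perturbative evolution of the wavefunction, and suggested that including it could improve the agreement.

Later work has followed two lines. The first keeps a meson of finite size but does not evolve it, and changes instead the longitudinal dynamics \cite{Gurjar} or the spin structure \cite{Puhan}. The second includes evolution but replaces the wavefunction by distribution amplitudes, either at twist two and next-to-leading order \cite{NLO1,NLO2} or at twist three \cite{Besse,Twist3}. The closest study is that of M\"antysaari and Penttala \cite{NLO2}, who found numerically, for particular dipole fits, that $\sigma_L$ depends only weakly on the distribution amplitude. The evolution of the holographic distribution amplitude has been studied for the pion \cite{BCT}, and that of singular amplitudes in Ref.~\cite{RT}.

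Here we evolve the wavefunction while keeping the finite size of the meson, and we derive inequalities for the production amplitudes that do not depend on a dipole fit. Bounds of this kind were introduced for inclusive scattering by Ewerz and Nachtmann \cite{EN}. To our knowledge, neither the sign of the evolution effect nor a bound on its size has been established before.

We first construct the evolved wavefunction and then derive the bounds. All our numbers come from closed formulae, and we perform no fit.

\section{Evolved holographic light-front meson wavefunction}

We write $\bar x=1-x$, $w=x\bar x$ and $\zeta=\sqrt w\,r$, where $x$ is the momentum fraction of the quark and $r$ is the dipole size. The imaginary part of the forward amplitude, divided by $s$, and the cross-section are \cite{Proc,Long}
\be
A_\lambda=\sum_{h,\bar h}\int\d^2{\bf r}\,\d x\;\Psi^{\gamma^*,\lambda}_{h\bar h}\Psi^{V,\lambda\,*}_{h\bar h}\,\hat\sigma(r)\;,
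\qquad
\sigma_\lambda=\frac{1+\rho_\lambda^2}{16\pi B_D}\,A_\lambda^2\;.
\label{amp}
\ee
Here $\rho_\lambda$ is the ratio of real to imaginary parts, $B_D=0.55\,[14\,(Q^2+M^2)^{-0.2}+1]$ in GeV units, and $M=1.0195$ GeV. We hold $\rho_\lambda$ and $B_D$ fixed under evolution. About the dipole cross-section at the given energy, we assume only that
\be
0\le\hat\sigma(r)\le\sigma_0\;,\qquad \hat\sigma(r)\ \text{is non-decreasing}.
\label{class}
\ee
The Color Glass Condensate (CGC) model \cite{IIM} satisfies this, and all three fits of Ref.~\cite{Long} have $\sigma_0<30$ mb.

The holographic wavefunction is
\be
\Psi_\lambda=\mathcal N_\lambda\sqrt w\;e^{-\kappa^2\zeta^2/2}\,e^{-\beta/w}\;,\qquad\beta=\frac{m^2}{2\kappa^2}\;.
\ee
With the spin structure of Ref.~\cite{Proc}, the longitudinal overlap in Eq.~\eqref{amp} is
\be
\sqrt{\frac{N_c}{4\pi}}\;\frac{ee_sQ}{\pi}\,w\,K_0(Q_w\zeta)\Big[1+\frac{m^2-\nabla_r^2}{wM^2}\Big]\Psi_L\;,
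\qquad Q_w^2=Q^2+\frac{m^2}{w}\;,
\label{overlap}
\ee
where $e_s=1/3$. The decay constant is $f=\sqrt{N_c/\pi}\int\d x\,[\cdots]\Psi_L|_{r=0}$, with the same square bracket. For $m=0.14$ GeV it equals $0.201$ GeV \cite{Long}.

It is useful to introduce two probability measures on $[0,1]$,
\be
\d\pi_L=6x\bar x\,\d x\;,\qquad \d\pi_T=3x^2\,\d x\;.
\ee
We write $\la U,h\ra_\lambda=\int Uh\,\d\pi_\lambda$ and $\la U\ra_\lambda=\la U,1\ra_\lambda$, and we omit the label when the sector is clear. We also set $S(w)=\hat\sigma(\zeta/\sqrt w)$, which at fixed $\zeta$ is a non-increasing function of $w$. Evaluating the Laplacian in Eq.~\eqref{overlap} and using $w\,\d^2{\bf r}=\d^2\zeta$ gives
\be
A_L=\frac{ee_sfQ}{2\pi}\int\d^2\zeta\;e^{-\kappa^2\zeta^2/2}\,\big\la u,\,K_0(Q_w\zeta)\,S\big\ra_L\;,
\label{AL}
\ee
where
\be
u(w,\zeta)=\frac{\sqrt t\,e^{-t}}{Z}\Big(1-\frac{\zeta^2}{\zeta_0^2}+\delta\,t\Big)\;,\quad
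t=\frac\beta w\;,\quad
\delta=\frac{2\kappa^2}{M^2+2\kappa^2}\;,\quad
\zeta_0^2=\frac{M^2+2\kappa^2}{\kappa^4}\;.
\label{u}
\ee
The constant $Z$ is fixed by $\la u_0\ra=1$, where $u_0(w)=u(w,0)$. Thus $6wu_0$ is the twist-two distribution amplitude. In the chiral limit, $u=\frac{4}{3\pi}w^{-1/2}(1-\zeta^2/\zeta_0^2)$.

We treat the transverse polarization at $m=0$. The overlap is then proportional to $(x^2+\bar x^2)\,w^{-1/2}K_1(Q\zeta)(-\partial_r\Psi_T)$. Its two terms are mirror images under $x\leftrightarrow\bar x$, so
\be
A_T=C_T\int\d^2\zeta\;e^{-\kappa^2\zeta^2/2}\,Q\zeta K_1(Q\zeta)\,\la u_T,S\ra_T\;,\qquad u_T=w^{-1/2}\;.
\label{AT}
\ee
The positive constant $C_T\propto\mathcal N_T$ is held fixed and drops out of our results.

We now turn to the evolution. At leading-logarithmic accuracy, the twist-two amplitude obeys the Efremov--Radyushkin--Brodsky--Lepage (ERBL) equation \cite{ERBL}. In our notation this reads $u\to E_\tau u$, with
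\be
E_\tau\,p_n=e^{-\gamma_n\tau}p_n\;,\qquad
\gamma_n=\int_0^1\d s\,(1-s^n)\,\frac{2(1+s^2)}{1-s}\;,\qquad
\tau=\frac{C_F}{\beta_0}\ln\frac{\alpha_s(\mu_0)}{\alpha_s(\mu)}\;.
\label{E}
\ee
The $p_n=C_n^{3/2}(2x-1)$ are the orthogonal polynomials of $\pi_L$.

The transverse meson has a component $\Psi_{+-}\propto e^{i\theta_r}r\,\bar x\,g(x)\,e^{-\kappa^2\zeta^2/2}$, with $g=3x^2u_T$. In the valence approximation, $g$ is the twist-three amplitude $g_\perp^{(v)}-\frac14\partial_xg_\perp^{(a)}$. When quark masses and quark--gluon operators are dropped, an operator identity relates it to twist two \cite{BBKT}:
\be
g(x)=\int_0^x\d y\,\frac{\varphi(y)}{\bar y}\;.
\label{WW}
\ee
We use this Wandzura--Wilczek relation, for even and odd moments, only to fix the evolution operator. We do not impose it on the initial wavefunction.

For the eigenfunction $\varphi=6y\bar y\,p_n(y)$, Eq.~\eqref{WW} gives $g=x^2q_n(x)$, where $q_n$ is a polynomial of degree $n$. If $q$ is a polynomial of lower degree, then
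\be
\int_0^1\d x\,x^2q_n\,q=\int_0^1\d y\;6y\bar y\,p_n(y)\,\Big[\frac1{\bar y}\int_y^1\d x\,q(x)\Big]=0\;,
\ee
because the bracket is also a polynomial of degree less than $n$. So the $q_n$ are the orthogonal polynomials of $\pi_T$, namely the Jacobi polynomials $P_n^{(0,2)}(2x-1)$. Equation \eqref{E} therefore governs $u_T$ as well, with $p_n$ replaced by $q_n$.

We define the evolved wavefunction by applying $E_\tau$ to $u$ and $u_T$ at fixed $\zeta$, and we denote the resulting amplitudes by $A_\lambda[\tau]$. We allow $\tau$ to be \emph{any} non-negative function of $\zeta$ and $Q^2$ that vanishes for $\zeta\ge\zeta_0=0.86$ fm, where perturbation theory does not apply. This covers $\mu\propto Q$ and $\mu\propto1/\zeta$, with any coupling and any starting scale.

Leading logarithms fix the evolution only at small $\zeta$, so its extension to finite $\zeta$ is a prescription. It conserves $f$, as current conservation requires. It also cannot increase the valence probability, which is a weighted $\zeta$-integral of $\la u,u\ra$. We therefore do not renormalize the evolved wavefunction.

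Three properties of $E_\tau$ will be needed.

\emph{(i) Positivity.} In both sectors, $E_\tau$ is a symmetric operator with a non-negative kernel, and $E_\tau1=1$.

To see this, cut off the integral in Eq.~\eqref{E} below $s=1$ and expand the exponential of its $s^n$ term. This exhibits $e^{-\gamma_n\tau}$ as the $n$th moment of a probability measure on $[0,1]$. By compactness, the same holds when the cutoff is removed. The limiting measure $D_\tau$ is the familiar Green function of non-singlet DGLAP evolution. Hence
\be
E_\tau=\int_0^1\d D_\tau(s)\,P_s\;,
\label{mix}
\ee
where $P_s$ multiplies the $n$th polynomial by $s^n$. By Bailey's formula \cite{Bailey}, the kernel of $P_s$ is non-negative for all Jacobi weights. Symmetry and $E_\tau1=1$ follow directly from Eq.~\eqref{E}.

\emph{(ii) Rearrangement.} Let $\chi_a$ be the indicator function of $w<a$, and let $\Pi(a)=\la\chi_a\ra$. By (i), $0\le E_\tau\chi_a\le1$ and $\la E_\tau\chi_a\ra=\Pi(a)$, so $0\le\la E_\tau\chi_a,\chi_b\ra\le\Pi(\min(a,b))$. Therefore
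\be
0\le C(a,b)\equiv\la(1-E_\tau)\chi_a,\chi_b\ra\le\Pi(\min(a,b))\;.
\label{C}
\ee
A function of $w$ of bounded variation can be written as $U=U(\frac14)-\int\chi_a\,\d U(a)$. Since $1-E_\tau$ is symmetric and annihilates constants,
\be
\la(1-E_\tau)U,h\ra=\iint C(a,b)\,\d U(a)\,\d h(b)\;.
\label{Hoeffding}
\ee
This is a form of Hoeffding's covariance identity \cite{Lehmann}. In particular,
\be
\la E_\tau U,h\ra\le\la U,h\ra\qquad\text{if $U$ and $h$ are both non-increasing in $w$.}
\label{order}
\ee
By truncation, Eq.~\eqref{order} extends to integrable $U$ when $h$ is bounded.

\emph{(iii) Preservation of shape.} In the longitudinal sector, if $U$ is a non-increasing function of $w$, then so is $E_\tau U$.

By Eq.~\eqref{mix} and $L^1$ approximation, it suffices to show this for $P_s$ and smooth $U$. As a function of $\xi=2x-1$, $U'$ is odd, and it is non-negative for $\xi>0$. Since $\partial_\xi C_n^{3/2}=3C_{n-1}^{5/2}$, we have $(P_sU)'=s\tilde P_sU'$, where $\tilde P_s$ is the corresponding operator for the polynomials $C_n^{5/2}$. Its kernel is \cite{MS}
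\be
k(\xi,\xi')\propto\int_0^\pi\frac{(1-s^2)\sin^4\psi\;\d\psi}{\big[1+s^2-2s\big(\xi\xi'+\sqrt{1-\xi^2}\sqrt{1-\xi'^2}\cos\psi\big)\big]^{7/2}}\;.
\ee
For $\xi,\xi'>0$ we have $k(\xi,\xi')\ge k(\xi,-\xi')$. Folding the $\xi'$ integral onto $\xi'>0$ then gives $(P_sU)'\ge0$ for $\xi>0$, as required.

\section{Results}

\subsection{The chiral limit}

\emph{For $m=0$, every $Q^2>0$ and every dipole cross-section obeying Eq.~\eqref{class},}
\be
A_L[\tau]\le A_L[0]\;,\qquad 0\le A_T[\tau]\le A_T[0]\;.
\label{chiral}
\ee
\emph{Moreover, $A_L[\tau]$ is non-increasing in $\tau$.}

At $m=0$, the Bessel functions in Eqs.~\eqref{AL} and \eqref{AT} do not depend on $x$. For $\zeta<\zeta_0$, both $u$ and $u_T$ are positive multiples of $w^{-1/2}$. They are thus non-increasing in $w$, as is $S$. Equation \eqref{order} applies at each such $\zeta$, and the remaining weights are positive. The region $\zeta\ge\zeta_0$ is unchanged. Together with (i), this proves Eq.~\eqref{chiral}.

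For the last statement, write $E_{\tau+\tau'}u=E_{\tau'}(E_\tau u)$. By (iii), Eq.~\eqref{order} applies with $U=E_\tau u$.

Physically, the holographic profile puts more weight near the end-points than the asymptotic profile does. At fixed $\zeta$ these configurations are the largest dipoles, and evolution removes weight from them.

\subsection{A ceiling for $m=0.14$ GeV}

A quark mass depletes both wavefunctions very close to the end-points, so Eq.~\eqref{order} no longer applies directly. We bound the possible gain in units of $A_{\max}=ee_sf\sigma_0/Q$, the amplitude for a pointlike meson and $\hat\sigma=\sigma_0$.

\emph{For $\kappa=0.54$ GeV, $m=0.14$ GeV, every $Q^2>0$ and every dipole cross-section obeying Eq.~\eqref{class},}
\be
A_L[\tau]\le A_L[0]+\Big(0.003+\frac{m^2}{Q^2}\Big)A_{\max}\;.
\label{ceiling}
\ee

Fix $\zeta<\zeta_0$ and set $h=KS$ with $K(w)=K_0(Q_w\zeta)$. The factor $K$ increases with $w$ and is at most $K_0(Q\zeta)$. The positive and negative parts of $\d h$ therefore obey
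\be
(\d h)_+\le\sigma_0\,\d K\;,\qquad(\d h)_-\le K_0(Q\zeta)\,|\d S|\;,\qquad\int|\d S|\le\sigma_0\;.
\ee
In Eq.~\eqref{Hoeffding}, only regions where $\d u$ and $\d h$ have opposite signs can raise the amplitude. We use $C\le\Pi(a)$ where $\d u>0$, and $C\le\Pi(b)$ where $\d u<0$. Since $\int\Pi\,\d K=\la K(\frac14)-K\ra$, we find
\be
\la(E_\tau-1)u,h\ra\le\sigma_0\Big[\mathcal G[u]\,K_0(Q\zeta)+\mathcal V[u]\,\la K(\tfrac14)-K\ra\Big]\;,
\label{local}
\ee
where
\be
\mathcal G[u]=\int\Pi\,(\d u)_+\;,\qquad\mathcal V[u]=\int(\d u)_-\;.
\ee

Let $\mathcal G$ and $\mathcal V$ denote the suprema of these quantities over $\zeta<\zeta_0$. The right-hand side of Eq.~\eqref{local} is non-negative, so in Eq.~\eqref{AL} we may drop the Gaussian and integrate it over all $\zeta$. We use $\int\d^2\zeta\,K_0(Q\zeta)=2\pi/Q^2$ and
\be
\Big\la\frac1{Q^2+4m^2}-\frac1{Q_w^2}\Big\ra\le\frac{m^2}{Q^4}\Big\la\frac1w-4\Big\ra=\frac{2m^2}{Q^4}\;.
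\ee
The result, valid for any $\kappa$ and $m>0$, is
\be
A_L[\tau]-A_L[0]\le\Big(\mathcal G+2\mathcal V\,\frac{m^2}{Q^2}\Big)A_{\max}\;.
\label{general}
\ee

It remains to show that $\mathcal G<0.003$ and $\mathcal V<1/2$. Both functionals are convex, and $u(w,\zeta)$ is a convex combination of $u_0(w)$ and $u(w,\zeta_0)$. We need only check these two profiles.

Our parameters give $\beta=0.033608$ and $\delta=0.35943$. Let $I_k=\int_0^1\d x\,w^{k-1/2}e^{-\beta/w}$ and $b=4\beta$. The substitution $w=\frac14\sin^2\theta$ makes $I_{-1}$ a Gaussian integral in $\cot\theta$, and the others follow from $\d I_k/\d\beta=-I_{k-1}$:
\begin{align}
I_{-1}&=4\sqrt{\pi/b}\;e^{-b}=16.905\;,\qquad I_0=\pi\,{\rm erfc}\sqrt b=1.8978\;,\nonumber\\
I_1&=\frac\pi4\Big[\Big(\frac12-b\Big){\rm erfc}\sqrt b+\sqrt{b/\pi}\;e^{-b}\Big]=0.31548\;.
\end{align}
Hence
\be
Z=6\sqrt\beta\,(I_1+\delta\beta I_0)=0.37222\;,\qquad
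\la u_0,1/w\ra=\frac{I_0+\delta\beta I_{-1}}{I_1+\delta\beta I_0}=6.212\;.
\label{inverse}
\ee

The function $Zu_0=\sqrt t\,(1+\delta t)e^{-t}$ has a single maximum, at the positive root of $2\delta t^2+(2-3\delta)t=1$. This root is $t_*=0.70133$, corresponding to $w_*=0.04792$, and the maximum value is $p_*=0.52001$. It follows that
\be
\mathcal V[u_0]=p_*/Z-u_0(\tfrac14)=1.3970-0.9027<\tfrac12\;.
\ee

Next define $\eta=(p_*/Z-u_0)\,\chi_{w_*}$, which is the amount needed to fill the end-point depletion. Then $\mathcal G[u_0]=\la\eta\ra$. On the support of $\eta$, counting both ends of the $x$ interval, $\d x\le j\,\d w$ with $j=2/\sqrt{1-4w_*}=2.2245$. Therefore
\begin{align}
\la\eta\ra&\le\frac{6j\beta^2}{Z}\Big[\frac{p_*}{2t_*^2}-\Gamma(-\tfrac32,t_*)-\delta\,\Gamma(-\tfrac12,t_*)\Big]<0.003\;,\label{eta0}\\
\la\eta,1/w\ra&\le\frac{6j\beta}{Z}\Big[\frac{p_*}{t_*}-\Gamma(-\tfrac12,t_*)-\delta\,\Gamma(\tfrac12,t_*)\Big]<0.295\;.\label{eta1}
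\end{align}
The incomplete gamma functions are $\Gamma(\frac12,t_*)=0.41879$, $\Gamma(-\frac12,t_*)=0.34678$ and $\Gamma(-\frac32,t_*)=0.33173$. The two square brackets equal $0.0722$ and $0.2442$. Equation \eqref{eta1} will be used in the next subsection.

The second profile, $u(w,\zeta_0)=\delta\,t^{3/2}e^{-t}/Z$, has a single maximum. It lies at $t=3/2$, or $x=0.0229$, and is less than $0.40$. For this profile $\mathcal V<0.40$ and $\mathcal G<0.40\times6x^2<0.0013$. This completes the derivation of Eq.~\eqref{ceiling}.

To pass to the cross-section we must also exclude a large negative amplitude. By (i), negative contributions come only from $\zeta>\zeta_0$, where $u\ge-(\zeta^2/\zeta_0^2)\,u_0$. Since $\kappa^2\zeta_0^2=5.56>2$, their magnitude is at most $e^{-\kappa^2\zeta_0^2/2}\,Q\zeta_0K_1(Q\zeta_0)\,A_{\max}$. This is below $10^{-3}A_{\max}$ for $Q^2\ge2~{\rm GeV}^2$. In that range, therefore,
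\be
\sqrt{\sigma_L[\tau]}\le\sqrt{\sigma_L[0]}+\Delta\;,\qquad
\Delta=\Big(0.003+\frac{m^2}{Q^2}\Big)A_{\max}\sqrt{\frac{1+\rho_L^2}{16\pi B_D}}\;.
\label{Delta}
\ee

Table \ref{table} compares this ceiling with the H1 measurement of $\sigma_L$ \cite{H1}. In each bin, evolution could reach the measured central value only from a prediction that is already within $10\%$ of it. In the ZEUS bin at $Q^2=13~{\rm GeV}^2$, the same inputs give $\Delta<0.084~{\rm nb}^{1/2}$. An unevolved value of $4$ nb, for example, could rise to at most $4.35$ nb.

\begin{table}[htbp]
\centering
\begin{tabular}{c|c|c|c}
$Q^2$ [GeV$^2$] & H1 $\sigma_L$ [nb] & $\Delta$ [nb$^{1/2}$] & Required $\sigma_L[0]$ [nb]\\ \hline
3.3 & $38.1\pm7.3$ & $<0.30$ & $>34.4$\\
6.6 & $12.8\pm2.6$ & $<0.15$ & $>11.7$\\
15.8 & $2.2\pm1.0$ & $<0.073$ & $>1.98$
\end{tabular}
\caption{The ceiling of Eq.~\eqref{Delta} for $\sigma_0\le30$ mb and $\rho_L^2\le0.2$. The H1 data \cite{H1} are at $W=75$ GeV, with statistical errors. The last column gives a necessary condition for the evolved cross-section to reach the measured central value.}
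\label{table}
\end{table}

The total cross-section is $\sigma_L\,(0.98+1/R)$, with $R=\sigma_L/\sigma_T$. It can grow by a larger factor than $\sigma_L$ only if $R$ falls. There is little room for this: H1 finds $\sigma_T=0.34$ nb at $Q^2=15.8~{\rm GeV}^2$, so adding a quarter to the total through $\sigma_T$ would nearly triple $\sigma_T$. With a different radial wavefunction, the spin structure used here already gives too small an $R$ \cite{Puhan}.

\subsection{Two-sided bounds at leading power}

The ceiling above is absolute, so it weakens in relative terms as $Q^2\to\infty$. In that limit a relative bound is available. Neglecting the meson size and the quark mass in the photon wavefunction gives the leading-power amplitude
\be
\hat A_L[\tau]=\frac{ee_sfQ}{2\pi}\int\d^2\zeta\,K_0(Q\zeta)\,\la E_\tau u_0,S\ra\;.
\ee
We now also assume colour transparency, in the sense that $\hat\sigma(r)/r^2$ is non-increasing. This holds for the saturation model of Ref.~\cite{GBW}. It holds for the CGC model if its effective power of $r^2$ is capped at one for very small dipoles.

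\emph{Under this assumption and Eq.~\eqref{class}, for every $Q^2>0$ and every $\tau\ge0$,}
\be
\frac34\le\frac{\hat A_L[\tau]}{\hat A_L[0]}\le1\quad(m=0)\;,\qquad
0.918\le\frac{\hat A_L[\tau]}{\hat A_L[0]}\le1.048\quad(m=0.14~{\rm GeV})\;.
\label{twosided}
\ee

Put $v=u_0+\eta$, with $\eta=0$ for $m=0$. Both $v$ and $\eta$ are non-negative and non-increasing in $w$. Property (i) and Eq.~\eqref{order} give
\be
\la E_\tau u_0,S\ra\le\la E_\tau v,S\ra\le\la u_0,S\ra+\la\eta,S\ra\;.
\ee
For the lower bound, property (iii) and Chebyshev's integral inequality give $\la E_\tau v,S\ra\ge\la v\ra\la S\ra\ge\la S\ra$. Equation \eqref{order} gives $\la E_\tau\eta,S\ra\le\la\eta,S\ra$. Subtracting,
\be
\la E_\tau u_0,S\ra\ge\la1-\eta,S\ra=\la u_0,S\ra-\la v-1,S\ra\;.
\ee

Let $F$ be either $\eta$ or $v-1$. Because $u_0$ has a single peak, which exceeds one, $F/u_0$ is non-increasing in $w$. By colour transparency, $wS$ is non-decreasing. Chebyshev's inequality for the measure $(u_0/w)\,\d\pi_L$ then yields
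\be
\frac{\la F,S\ra}{\la u_0,S\ra}\le\frac{\la F,1/w\ra}{\la u_0,1/w\ra}\;.
\label{cheb}
\ee
The right-hand side does not depend on $\zeta$, so the bounds survive the $\zeta$ integration.

For $m=0$ we have $\la u_0,1/w\ra=8$ and $\la1/w\ra=6$, so the right-hand side of Eq.~\eqref{cheb} is $0$ for $F=\eta$ and $1/4$ for $F=v-1$. For $m=0.14$ GeV, Eqs.~\eqref{inverse} and \eqref{eta1} show that it is less than $0.048$ and $0.082$ respectively. This proves Eq.~\eqref{twosided}.

The range for $m=0$ is optimal. Its lower end is approached for $\hat\sigma\propto\min(r^2,r_0^2)$ when $r_0$ and $\tau$ are large. The corresponding ratio of inverse moments is known from the pion form factor \cite{BT}.

Equation \eqref{twosided} points to a change that does raise the prediction. The amplitude $\hat A_L$ is proportional to $f$, which evolution leaves untouched. The holographic value of $f$ gives an electronic width of $0.981$ keV, whereas the measured width is $1.251$ keV \cite{Long}. Normalizing the short-distance amplitude to the measured width and then evolving it gives
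\be
1.07\le\frac{\hat\sigma_L[\tau;f_{\rm exp}]}{\hat\sigma_L[0;f]}\le1.41\qquad(m=0.14~{\rm GeV})\;,
\label{improved}
\ee
where $\hat\sigma_L\propto\hat A_L^2$. The prediction thus moves upwards for every such dipole cross-section and every $\tau$. This rescaling applies at small $\zeta$ only, since rescaling the whole wavefunction would violate its normalization.

Finally, Eq.~\eqref{Hoeffding} fixes the sign of the effect for other wavefunctions too. If $u_0$ increases with $w$, evolution cannot lower $\hat A_L$. This is the case for the narrow longitudinal mode, approximately $w^6$, of Ref.~\cite{Gurjar}.

\section{Conclusion}

We have included leading-logarithmic evolution in the holographic prediction for diffractive $\phi$ production, and bounded its effect without choosing a dipole fit or a form for $\tau$. In the chiral limit, evolution cannot raise either polarization amplitude. At the strange quark mass used in Ref.~\cite{Proc}, it can add at most a tenth of the measured $\sigma_L$ in the H1 bins. It therefore cannot supply a substantial longitudinal enhancement at high $Q^2$. The decay constant has a larger effect at leading power, and in the direction of the data.

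We have not bounded the transverse amplitude at non-zero quark mass, so our statement about the total cross-section in that case is conditional on $R$. Our bounds also do not cover next-to-leading-order corrections to the hard scattering \cite{NLO1,NLO2}, which are distinct from evolution.

\end{document}
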